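\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof for a crystal surface model]{A short proof of existence and Lipschitz regularity for a stationary crystal surface model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Xu proved that a planar fourth-order crystal surface model, with degenerate mobility and surface energy $\frac1p|\nabla u|^p+\beta|\nabla u|$, has a weak solution for $1<p\le2$, and that its gradient is bounded if $p>4/3$ and the domain is $C^{1,1}$. We give a short proof that uses no elliptic regularity theory. Existence follows from a Galerkin scheme and one convexity inequality. The gradient bound follows from comparing a minimizer with a shifted copy of itself. The proof also removes the restriction $p>4/3$ and the assumption that the datum is bounded.
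\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, and let $a,\beta>0$, $q\ge0$ and $1<p\le2$. We study the system
\[
-\dv\Big(|\nabla u|^{p-2}\nabla u+\beta\frac{\nabla u}{|\nabla u|}\Big)=v,
\qquad
-\dv\big(D(\nabla u)\nabla v\big)+au=f
\qquad\text{in }\Omega,
\]
with zero normal flux on $\partial\Omega$ in both equations. The mobility is
\[
D(\xi)=I-\frac{q}{1+q|\xi|}\,\frac{\xi\otimes\xi}{|\xi|},\qquad D(0)=I.
\]
It is continuous and symmetric, and
\begin{equation}\label{D}
(1+q|\xi|)^{-1}I\le D(\xi)\le I.
\end{equation}

Put $s=2p/(p+1)>1$. As in \cite{Xu}, a \emph{weak solution} consists of $u\in W^{1,p}(\Omega)$, $v\in W^{1,s}(\Omega)$ and $h\in L^\infty(\Omega;\R^2)$ such that $|h|\le1$ a.e., $h=\nabla u/|\nabla u|$ a.e.\ on $\{\nabla u\ne0\}$, and
\begin{align}
\io\big(|\nabla u|^{p-2}\nabla u+\beta h\big)\cdot\nabla\varphi&=\io v\varphi,\label{w1}\\
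\io D(\nabla u)\nabla v\cdot\nabla\varphi+a\io u\varphi&=\io f\varphi\label{w2}
\end{align}
for all $\varphi\in C^\infty(\overline\Omega)$. Note that $W^{1,s}\subset L^{2p}$ and $W^{1,p}\subset L^2$. By density, \eqref{w1} then holds for all $\varphi\in W^{1,p}$, and \eqref{w2} for all $\varphi\in W^{1,s'}$, where $s'$ is the conjugate exponent.

\begin{thm}\label{main}
Let $1<p\le2$ and $f\in W^{1,p}(\Omega)$.
\begin{enumerate}
\item[(a)] There is a weak solution. It can be chosen with $D(\nabla u)\nabla v\in L^2(\Omega)$, so that \eqref{w2} holds for all $\varphi\in W^{1,2}(\Omega)$.
\item[(b)] If $\partial\Omega$ is $C^{1,1}$, every weak solution satisfies $|\nabla u|\in L^\infty(\Omega)$.
\end{enumerate}
\end{thm}

\subsection*{Previous results}
Xu \cite{Xu} proved existence for $f\in W^{1,p}\cap L^\infty$, and proved (b) for the solution he constructed when $p>4/3$. He solves a regularized system by the Leray--Schauder theorem, using existence and boundedness results for two auxiliary elliptic problems. He then bounds $u$ and $v$ by two De Giorgi iterations. For the gradient bound he invokes $C^{1,\alpha}$ theory and second-derivative estimates for the regularized equation, differentiates that equation, and runs a third De Giorgi iteration. I know of no other proof of the full theorem. Price and Xu \cite{PX} use a similar regularization to solve the time-dependent problem.

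For equation \eqref{w1} alone, \emph{interior} gradient bounds are known for all $p>1$ and in all dimensions. See Beck and Mingione \cite{BM}, Tsubouchi \cite{Ts}, and the simplified proof in \cite[\S3]{Xu2}. These proofs also regularize, differentiate and iterate. The \emph{global} Neumann estimates of Cianchi and Maz'ya \cite{CM} and of Antonini and Cianchi \cite{AC} require the energy profile $\psi$ to satisfy $\inf_{\rho>0}\rho\psi''(\rho)/\psi'(\rho)>0$. This fails for $\psi(\rho)=\rho^p/p+\beta\rho$.

\subsection*{What is new}
The main contribution is the proof. For (a), we solve a finite-dimensional problem, and one convexity inequality gives both the a priori bounds and the strong convergence. No $L^\infty$ bound on $u$ or $v$ is needed.

For (b), we compare a minimizer with its composition with a local shift $x\mapsto x+t\zeta(x)e$. The cutoff $\zeta$ sits inside the shift and does not multiply the test function. We therefore never use the Hessian of $|\xi|$, whose singularity is the usual obstacle. In this part the $1$-Laplacian is not smoothed, the equation is not differentiated, and there is no infinite iteration. Interior and boundary points are handled by the same computation.

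As by-products, the hypotheses $f\in L^\infty$ and $p>4/3$ of \cite{Xu} disappear, and (b) holds for every weak solution.

The ingredients have precedents. The energy estimate and the H\"older step \eqref{holder} follow \cite{Xu}. Comparison with translates is the classical Hilbert--Haar method (see \cite{HS}). Local shifts and convex combinations are used as competitors in \cite{Sa,CL}. The level-set argument is Stampacchia's \cite{St}.

\subsection*{Tools}
We use basic facts on Sobolev spaces (chain rule, density of smooth functions, and the Sobolev, Poincar\'e and Rellich theorems), the direct method, and the following two facts.
\begin{itemize}
\item If $1<p<\infty$, $z_n\rightharpoonup z$ in $L^p(\Omega;\R^2)$ and $\limsup\|z_n\|_p\le\|z\|_p$, then $z_n\to z$ in $L^p$. This follows from uniform convexity \cite[Proposition 3.32]{Br}.
\item A continuous self-map $P$ of a finite-dimensional normed space has a fixed point if the set $\{x: x=\theta P(x)\text{ for some }\theta\in[0,1]\}$ is bounded. This is a corollary of Brouwer's theorem \cite[Theorem 11.3]{GT}.
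\end{itemize}
Throughout, we write
\[
E(u)=\io\Big(\frac1p|\nabla u|^p+\beta|\nabla u|\Big).
\]

\section{Existence}

Let $X_n$ be the space of polynomials of degree at most $n$. Polynomials approximate smooth functions in $C^1(\overline\Omega)$, so they are dense in $W^{1,p}(\Omega)$. Choose $g_n\in X_n$ with $g_n\to f/a$ in $W^{1,p}$. Set
\[
E_n(u)=\io\Big(\frac1p|\nabla u|^p+\beta\sqrt{|\nabla u|^2+n^{-2}}\Big),
\qquad
h_n(u)=\frac{\nabla u}{\sqrt{|\nabla u|^2+n^{-2}}}.
\]
Then $E\le E_n\le E+\beta|\Omega|/n$. In this section $C$ is independent of $n$.

\subsection*{Step 1: the discrete problem}
For $u\in X_n$, define $v=v(u)\in X_n$ and then $N(u)\in X_n$ by requiring, for all $\varphi\in X_n$,
\begin{equation}\label{gal}
\io v\varphi=\io\big(|\nabla u|^{p-2}\nabla u+\beta h_n(u)\big)\cdot\nabla\varphi,
\qquad
\io N(u)\varphi=\io D(\nabla u)\nabla v\cdot\nabla\varphi .
\end{equation}
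Both depend continuously on $u$ and have mean zero. Since $v(u)$ is the $L^2$-gradient of the convex function $E_n$ on $X_n$,
\begin{equation}\label{conv}
E_n(u)\le E_n(\varphi)+\io v(u)\,(u-\varphi)\qquad\text{for all }\varphi\in X_n.
\end{equation}

Suppose that $a(u-g_n)+\theta N(u)=0$ for some $\theta\in[0,1]$. Then $\io u=\io g_n$, and \eqref{conv} with $\varphi=g_n$ gives
\begin{equation}\label{energy}
E_n(u)+\frac\theta a\io D(\nabla u)\nabla v\cdot\nabla v\le E_n(g_n)\le C.
\end{equation}
By Poincar\'e's inequality, $\|u\|_{W^{1,p}}\le C$. So the map $x\mapsto-N(g_n+x)/a$ of $X_n$ has a fixed point. That is, there is $u_n\in X_n$ with
\begin{equation}\label{disc}
N(u_n)+au_n=ag_n.
\end{equation}
Put $v_n=v(u_n)$. H\"older's inequality, \eqref{D}, and \eqref{energy} with $\theta=1$ give
\begin{equation}\label{holder}
\|\nabla v_n\|_s^2\le\big\|1+q|\nabla u_n|\big\|_p\io\frac{|\nabla v_n|^2}{1+q|\nabla u_n|}\le C.
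\end{equation}
As $v_n$ has mean zero, it is bounded in $W^{1,s}$. Since $D^2\le D$, \eqref{energy} also bounds $D(\nabla u_n)\nabla v_n$ in $L^2$.

\subsection*{Step 2: the limit}
Along a subsequence, $u_n\rightharpoonup u$ in $W^{1,p}$, $v_n\rightharpoonup v$ in $W^{1,s}$, and $h_n(u_n)\to h$ weakly$^*$ in $L^\infty$, with $|h|\le1$. Since $p,s>1$, Rellich's theorem gives $u_n\to u$ and $v_n\to v$ in $L^2$. By \eqref{conv}, for every polynomial $\varphi$,
\[
\limsup_{n\to\infty}E(u_n)\le E(\varphi)+\io v(u-\varphi).
\]
Letting $\varphi\to u$ in $W^{1,p}$ gives $\limsup E(u_n)\le E(u)$. Since $\liminf\|\nabla u_n\|_1\ge\|\nabla u\|_1$, it follows that $\limsup\|\nabla u_n\|_p\le\|\nabla u\|_p$. Hence $\nabla u_n\to\nabla u$ in $L^p$, and a.e.\ along a further subsequence.

Consequently $h=\nabla u/|\nabla u|$ a.e.\ on $\{\nabla u\ne0\}$, and $|\nabla u_n|^{p-2}\nabla u_n\to|\nabla u|^{p-2}\nabla u$ in $L^{p'}$. Also $D(\nabla u_n)\to D(\nabla u)$ boundedly and a.e. So $D(\nabla u_n)\nabla v_n\rightharpoonup D(\nabla u)\nabla v$ in $L^s$, and this limit lies in $L^2$ by Step 1. Passing to the limit in \eqref{gal} and \eqref{disc} gives \eqref{w1} and \eqref{w2} for polynomials $\varphi$, and then for all $\varphi$ by density. This proves Theorem \ref{main}(a).\qed

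\section{The gradient bound}

Now let $\partial\Omega$ be $C^{1,1}$, let $(u,v,h)$ be any weak solution, and put $r=2p>2$. Then $v\in L^r$, and \eqref{w1} gives $\io v=0$. The flux in \eqref{w1} is a subgradient of the integrand of $E$ at $\nabla u$. Hence $u$ minimizes
\[
J(z)=E(z)-\io vz\qquad\text{over }z\in W^{1,p}(\Omega).
\]
Nothing else about the system will be used.

\subsection{Reduction to a uniformly convex energy}
We modify the energy at slopes above a threshold $M\ge1$, and show that for large $M$ the new minimizer stays below the threshold. Put $\lambda=M^{p-2}\le1$, and define $\psi$ on $[0,\infty)$ by
\[
\psi(0)=0,\qquad \psi'(\rho)=\beta+\max\{\rho^{p-1},\lambda\rho\}.
\]
Then $\psi(\rho)=\rho^p/p+\beta\rho$ for $\rho\le M$, and $\psi(\rho)\ge\max\{\rho^p/p,\lambda\rho^2/2\}$ for all $\rho$. Since $\io v=0$, the direct method gives a minimizer $w$, with mean zero, of
\[
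J_M(z)=\io\psi(|\nabla z|)-\io vz\qquad\text{over }z\in W^{1,2}(\Omega).
\]
From now on, the constants $c,C>0$ may depend on $\Omega$, $p$, $\beta$ and $\|v\|_r$, but \emph{not on $M$}.

\begin{prop}\label{key}
Let $K_m=\lambda^{-1}\big(\|v\|_m+\|\psi'(|\nabla w|)\|_m\big)$. Then
\[
\|\nabla w\|_r\le CK_2\qquad\text{and}\qquad\|\nabla w\|_\infty\le CK_r.
\]
\end{prop}

We prove this in \S\ref{proofkey}. First we deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}(b)]
From $J_M(w)\le J_M(0)$ and the Sobolev--Poincar\'e inequality,
\[
\frac1p\|\nabla w\|_p^p\le\io\psi(|\nabla w|)\le\io vw\le C\|\nabla w\|_p .
\]
Hence $\io\psi(|\nabla w|)\le C$. Since $2p-2\le p$ and $\lambda\le1$, we have $(\psi')^2\le C(1+\psi)$. So $K_2\le C/\lambda$, and the first estimate of Proposition \ref{key} gives $\|\nabla w\|_r\le C/\lambda$. Therefore
\[
\|\psi'(|\nabla w|)\|_r\le C\big(1+\|\nabla w\|_r^{p-1}+\lambda\|\nabla w\|_r\big)\le C\lambda^{1-p}.
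\]
The second estimate now gives
\[
\|\nabla w\|_\infty\le C\lambda^{-p}=CM^{1-(p-1)^2}.
\]
Fix $M$ so large that the right side is less than $M$.

Let $z\in C^\infty(\overline\Omega)$. For small $\theta>0$, both $w$ and $w_\theta=(1-\theta)w+\theta z$ have gradient bounded by $M$, so $J=J_M$ at both. Thus
\[
J(w)\le J(w_\theta)\le(1-\theta)J(w)+\theta J(z),
\]
and so $J(w)\le J(z)$. By density, $w$ minimizes $J$ over $W^{1,p}$. So does $u$, and the integrand of $E$ is strictly convex. Hence $\nabla u=\nabla w\in L^\infty$.
\end{proof}

\subsection{A pointwise inequality}
A change of variables with Jacobian matrix $A$ turns the integrand $\psi(|\xi|)$ into
\[
F(G,\xi)=\sqrt{\det G}\;\psi\Big(\sqrt{G^{-1}\xi\cdot\xi}\Big),\qquad\text{where }G=A^TA.
\]
Since $\psi'(\rho)$ increases and $\psi'(\rho)/\rho$ decreases, $\psi'(\theta\rho)$ lies between $\psi'(\rho)$ and $\theta\psi'(\rho)$. So
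\begin{equation}\label{scale}
|\psi'(\theta\rho)-\psi'(\rho)|\le|\theta-1|\,\psi'(\rho)\qquad(\theta>0,\ \rho\ge0).
\end{equation}

\begin{lem}\label{pt}
Let $G_0,G_1$ lie in a compact set $\mathcal K$ of symmetric positive definite matrices. Let $\xi_0,\xi_1\in\R^2$ have midpoint $\mu$. Then
\[
\sum_{j=0}^1\big[F(G_j,\xi_j)-F(G_j,\mu)\big]
\ge c\lambda|\xi_1-\xi_0|^2-C|G_1-G_0|\big(\psi'(|\xi_0|)+\psi'(|\xi_1|)\big)|\xi_1-\xi_0|,
\]
where $c,C$ depend only on $p$ and $\mathcal K$.
\end{lem}

\begin{proof}
With $H=F(G_1,\cdot)-F(G_0,\cdot)$, the left side equals
\[
\big[F(G_0,\xi_0)+F(G_0,\xi_1)-2F(G_0,\mu)\big]+\big[H(\xi_1)-H(\mu)\big].
\]
We have $\psi''\ge(p-1)\lambda$ a.e. So $\psi(\rho)-\frac12(p-1)\lambda\rho^2$ is convex and increasing, and its composition with any norm is convex. By the parallelogram law, the first bracket is at least $c\lambda|\xi_1-\xi_0|^2$.

For $\xi\ne0$ and $\omega=\xi/|\xi|$,
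\[
\nabla_\xi F(G,\xi)=\psi'(\theta|\xi|)\,b,\qquad
\theta=\sqrt{G^{-1}\omega\cdot\omega},\quad b=\theta^{-1}\sqrt{\det G}\;G^{-1}\omega .
\]
The quantities $\theta$, $1/\theta$ and $b$ are bounded and Lipschitz in $G\in\mathcal K$, uniformly in $\omega$. Hence \eqref{scale} gives $|\nabla H(\xi)|\le C|G_1-G_0|\,\psi'(|\xi|)$. Integrating along the segment from $\mu$ to $\xi_1$, on which $|\xi|\le\max\{|\xi_0|,|\xi_1|\}$, bounds the second bracket.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{proofkey}
Since $\overline\Omega$ is compact, it suffices to prove the two bounds on $\nabla w$ in a neighborhood, independent of $M$, of each point $z_0\in\overline\Omega$.

\subsection*{Step 1: transfer to a disc}
We define a map $\pi$ from a small disc $B$ centered at $0$ onto a neighborhood of $z_0$ in $\overline\Omega$, such that $G=(d\pi)^Td\pi$ is Lipschitz and uniformly positive definite. If $z_0\in\Omega$, take $\pi(x)=z_0+x$.

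If $z_0\in\partial\Omega$, let $\gamma\in C^{1,1}$ parametrize $\partial\Omega$ by arc length, with $\gamma(0)=z_0$ and $\Omega$ on the left. Identify $\R^2$ with $\mathbb C$ and set
\[
\Phi(x_1,x_2)=\gamma(x_1)+i\big(\gamma(x_1+x_2)-\gamma(x_1)\big),\qquad \pi(x_1,x_2)=\Phi(x_1,|x_2|).
\]
On the axis $x_2=0$ we have $\Phi=\gamma$, and the columns of $d\Phi$ are the unit tangent $\gamma'$ and the inner unit normal $i\gamma'$. So for small $B$, $\Phi$ is a $C^{1,1}$ diffeomorphism near $\overline B$ and maps the upper half of $B$ onto $\Omega\cap\Phi(B)$. The matrix $G$ is Lipschitz on each half of $B$, and it equals $I$ on the axis from both sides. Hence it is Lipschitz on $B$.

In both cases put $U=w\circ\pi$ and $V=(v\circ\pi)\sqrt{\det G}$. Then $U\in W^{1,2}(B)$, since even reflection preserves $W^{1,2}$. For every $\varphi\in W^{1,2}(B)$ with compact support in $B$,
\begin{equation}\label{min}
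\int_B\big[F(G,\nabla U+\nabla\varphi)-F(G,\nabla U)\big]\ge\int_BV\varphi .
\end{equation}
In the interior case this is the minimality of $w$. In the boundary case it holds on each half of $B$ separately. Indeed, transport $\varphi$ from that half to $\Omega\cap\Phi(B)$ by $\pi$, and extend it by zero to $\Omega$. This gives $\tilde\varphi\in W^{1,2}(\Omega)$, and the inequality on that half is $J_M(w+\tilde\varphi)\ge J_M(w)$.

\subsection*{Step 2: shift}
Let $B'$ be the concentric disc of half the radius. Fix $\zeta\in C_c^\infty(B)$ with $\zeta=1$ on $B'$, and a unit vector $e$. For $0\le t\le(2\|\nabla\zeta\|_\infty)^{-1}$, the map $T_t(x)=x+t\zeta(x)e$ is a diffeomorphism of $B$. Put
\[
U_t=U\circ T_t,\qquad G_t=(dT_t)^T(G\circ T_t)\,dT_t,\qquad V_t=(V\circ T_t)\det dT_t .
\]
By a change of variables, \eqref{min} also holds for $(U_t,G_t,V_t)$. The matrices $G_t(x)$ lie in a fixed compact set of positive definite matrices. Since $G$ is Lipschitz, $|G_t-G|\le Ct$. Here and below, constants do not depend on $t$.

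Let $m\in\{2,r\}$; we may assume $K_m<\infty$. A change of variables and \eqref{scale} give, for all these $t$ including $t=0$,
\begin{equation}\label{data}
\|V_t\|_m+\|\psi'(|\nabla U_t|)\|_m\le C\lambda K_m.
\end{equation}
Moreover, for $\varphi\in W_0^{1,2}(B)$,
\begin{equation}\label{trans}
\|\varphi\circ T_t-\varphi\|_{m'}\le Ct\|\nabla\varphi\|_{m'}.
\end{equation}
For smooth $\varphi$ this follows from $\varphi\circ T_t-\varphi=\zeta\int_0^t(\partial_e\varphi)\circ T_\tau\,d\tau$, and in general by density.

\subsection*{Step 3: compare}
Let $t>0$ and $W=U_t-U$. Then $W$ has compact support in $B$. For $k\ge0$ put
\[
A_k=\{|W|>k\},\qquad \varphi=\tfrac12\sgn(W)\,(|W|-k)^+ .
\]
Off $A_k$ we have $\nabla\varphi=0$ a.e. On $A_k$, both $\nabla U+\nabla\varphi$ and $\nabla U_t-\nabla\varphi$ equal the midpoint $\mu$ of $\nabla U$ and $\nabla U_t$. Use $\varphi$ in \eqref{min} for $U$, use $-\varphi$ in \eqref{min} for $U_t$, and add:
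\[
\int_{A_k}\big[F(G,\nabla U)-F(G,\mu)+F(G_t,\nabla U_t)-F(G_t,\mu)\big]
\le\int_B(V_t-V)\varphi=\int_BV_t\,(\varphi-\varphi\circ T_t).
\]
The last equality is again a change of variables. Apply Lemma \ref{pt} on the left, where $\nabla U_t-\nabla U=2\nabla\varphi$. With H\"older's inequality, \eqref{data} and \eqref{trans}, we obtain
\begin{align*}
c\lambda\|\nabla\varphi\|_2^2
&\le Ct\int_B\big(\psi'(|\nabla U|)+\psi'(|\nabla U_t|)\big)|\nabla\varphi|+\int_BV_t\,(\varphi-\varphi\circ T_t)\\
&\le Ct\lambda K_m\|\nabla\varphi\|_{m'}
\le Ct\lambda K_m|A_k|^{\frac12-\frac1m}\|\nabla\varphi\|_2 .
\end{align*}
Thus, with $C$ independent of $k$,
\begin{equation}\label{level}
\|\nabla\varphi\|_2\le CtK_m|A_k|^{\frac12-\frac1m}.
\end{equation}

\subsection*{Step 4: conclude}
First take $m=2$ and $k=0$, so that $\varphi=W/2$. By the planar Sobolev inequality,
\begin{equation}\label{Wr}
\|W\|_r\le C\|\nabla W\|_2\le CtK_2.
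\end{equation}

Next take $m=r$ and put $\delta=\frac12-\frac1r>0$. Let
\[
y(k)=\int_B(|W|-k)^+=\int_k^\infty|A_l|\,dl .
\]
By Cauchy--Schwarz, the Sobolev inequality $\|\varphi\|_2\le C\|\nabla\varphi\|_1$, and \eqref{level},
\[
y(k)\le2|A_k|^{1/2}\|\varphi\|_2\le C|A_k|\,\|\nabla\varphi\|_2\le L|A_k|^{1+\delta},\qquad\text{where }L=CtK_r.
\]
Let $Y=(y/L)^{\delta/(1+\delta)}$. Then $Y(0)\le|B|^\delta$, and a.e.\ on $\{y>0\}$,
\[
Y'(k)=-\frac{\delta}{(1+\delta)L}\,\frac{|A_k|}{(y(k)/L)^{1/(1+\delta)}}\le-\frac{\delta}{(1+\delta)L}.
\]
Hence $y$ vanishes at $k=(1+1/\delta)|B|^\delta L$. That is,
\begin{equation}\label{Winf}
\|W\|_\infty\le CtK_r.
\end{equation}

On $B'$ we have $W(x)=U(x+te)-U(x)$. Dividing \eqref{Wr} and \eqref{Winf} by $t$ and letting $t\to0$ gives
\[
\|\partial_eU\|_{L^r(B')}\le CK_2,\qquad\|\partial_eU\|_{L^\infty(B')}\le CK_r .
\]
Take for $e$ the two coordinate vectors. Since $|\nabla w|\circ\pi\le C|\nabla U|$, the same bounds hold for $\nabla w$ on $\pi(B')$, which is a neighborhood of $z_0$ in $\overline\Omega$. This proves Proposition \ref{key} and completes the proof of Theorem \ref{main}.\qed

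\end{document}
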